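\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bl}[1]{\langle #1\rangle}
\newcommand{\g}[1]{\mathtt{#1}}
\def\pp{\mathinner{\ldotp\ldotp}}

\begin{document}

\title{The exact density of cubic runs in binary strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cubic run is a maximal repetition of exponent at least three. We prove that the largest number of cubic runs in a binary string of length $n$ is $\gamma n-\Theta(\log n)$, where $\gamma=(25+9\sqrt5)/110=0.410223\ldots$ The method also gives the upper bound $4n/9$ over every alphabet. Finally, we show that three letters allow a density strictly larger than $\gamma$.
\end{abstract}

\section{Introduction}

Runs, or maximal repetitions, describe all the periodic factors of a string. Kolpakov and Kucherov \cite{KK} proved that there are linearly many of them, and Crochemore and Ilie \cite{CI} found a short proof, which also covers the sum of the exponents. The questions since then have been what the constants are, which strings attain them, and whether two letters are enough.

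Bannai et al.~\cite{B} proved that a string of length $n$ has fewer than $n$ runs. For binary strings the maximal density lies between $0.944575712$ \cite{S} and $183/193$; the upper bound comes from a large computer search by Holub \cite{H}, following \cite{FHIL}. For the sum of exponents the constant lies between $2.04448$ and $2.3$ \cite{Cz}. Crochemore, Iliopoulos, Kubica, Radoszewski, Rytter and Wale\'n \cite{C09,C12} introduced \emph{cubic} runs, those of exponent at least three. They proved the upper bound $0.5n$, a computer-assisted upper bound $0.48n$ for binary strings, and the lower bound $0.41n$. To our knowledge, no maximum of this kind has been determined exactly. Binary strings are usually expected to be the best ones, and Holub \cite{H} asks for a proof of this for ordinary runs.

We answer all three questions for cubic runs in binary strings. The maximum is
\[
\gamma n-\Theta(\log n),\qquad \gamma=\frac{25+9\sqrt5}{110}=0.4102237\ldots,
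\]
and a morphic image of the Fibonacci word attains this estimate. Two letters are \emph{not} enough: there are ternary strings of density above $0.41025$. For arbitrary alphabets we lower the upper bound from $n/2$ to $4n/9$. Images of Fibonacci words were already used for lower bounds in \cite{C09,C12}, and we do not claim that idea. The main contribution is the matching upper bound.

The earlier bounds on cubic runs assign positions to each run by means of Lyndon words. We delete periods instead. Removing one period from a cubic run of largest period destroys at most that run and the runs belonging to the period. This reduces the problem to finding the periodic strings that come within one run per period of the target density. For the density $\gamma$ they all belong to one Fibonacci family or to a short explicit list. The proof uses no computer search.

The constant for ordinary runs, and the constant for cubic runs over larger alphabets, remain open.

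\section{Definitions}

A \emph{root} is a primitive string considered up to conjugacy. A \emph{maximal repetition} with root $\mu$ is an occurrence of a factor of $\mu^\infty$, of length at least $2|\mu|$, that cannot be extended with period $|\mu|$. Here $\mu^\infty$ is the two-sided infinite power. The repetition is a \emph{cubic run} if it is finite and has length at least $3|\mu|$. From now on, ``run'' means cubic run. We write $r(x)$ for the number of runs of a finite string $x$, and $r^\circ(c)$ for the number of runs of $c^\infty$ up to translation by $|c|$. A subscript $\F$ means that only runs with root in the set $\F$ are counted. We use Fine and Wilf's lemma \cite{L}: if $\mu^\infty$ and $\nu^\infty$ share a factor of length $|\mu|+|\nu|$, then the roots $\mu$ and $\nu$ are equal.

A \emph{block} is a maximal factor made of one letter; the blocks of a root are counted cyclically. Consider a finite maximal repetition, in a two-sided infinite string, whose root $\mu$ has $K\ge2$ blocks, and align it with $\mu^\infty$. Its \emph{frame} is the sequence of its blocks that coincide with blocks of $\mu^\infty$. The two blocks next to the frame are the \emph{outer} blocks, and the blocks of $\mu^\infty$ in those places are the \emph{expected} ones. Let $\alpha,\beta$ be the lengths of the outer blocks, replaced by $0$ when the letter is not the expected one. If the frame has $t$ blocks, then the exponent is at least $j\in\{2,3\}$ if and only if
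\begin{equation}\label{frame}
\begin{array}{ll}
t\ge jK,&\text{or}\\
t=jK-1&\text{and $\alpha+\beta$ is at least the common expected length, or}\\
t=jK-2&\text{and $\alpha$ and $\beta$ both exceed their expected lengths.}
\end{array}
\end{equation}

A \emph{step} is a pair of adjacent blocks. A \emph{stretch} is a maximal sequence of two or more blocks in which two given blocks alternate; its \emph{type} is the pair of their lengths. The stretches partition the steps. The frame of a run whose root has two blocks is a stretch with at least three steps.

Throughout, $\varphi=(1+\sqrt5)/2$, and $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\section{Deleting a period}

The idea is to charge a fixed amount $\kappa$ for every letter and to refund $1$ for every run. Define the \emph{costs}
\[
D(x)=\kappa|x|-r(x),\qquad e(c)=\kappa|c|-r^\circ(c),\qquad e_\F(c)=\kappa|c|-r^\circ_\F(c).
\]
Call a set $\F$ of roots \emph{closed} if it contains every root $\mu$ for which $\mu^2$ occurs in $\nu^\infty$ for some $\nu\in\F$. The next lemma allows us to ignore all runs with root outside $\F$.

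\begin{lemma}\label{delete}
Let $\F$ be closed and $\delta\ge0$. Suppose that $e_\F(c)\ge1+\delta$ for every root $c\notin\F$. Then $e(c)\ge1+\delta$ for every root $c\notin\F$. Moreover, if a finite string $x$ has a run with root outside $\F$, then there is a string $x'$ over the same alphabet with $\frac23|x|\le|x'|<|x|$ and $D(x)\ge D(x')+\delta$.
\end{lemma}

\begin{proof}
Let $R=[s\pp t]$ be a run of a finite string $x$ with root $\mu\notin\F$, and put $p=|\mu|$. Let $\D$ consist of $\F$ and all roots of length at most $p$. Delete $p$ consecutive letters of $R$ to obtain $x'$. Then $x[1\pp t-p]$ is a prefix of $x'$ and $x[s+p\pp|x|]$ is a suffix of $x'$.

Any other run $S$ with root in $\D$ shares fewer than $2p$ positions with $R$. For roots in $\F$ this holds because $\F$ is closed, and for the other roots by Fine and Wilf's lemma. Let $j$ be the last position of $S$.
\begin{itemize}
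\item If $j<t-p$, then $x'$ has a run with the same root ending at $j$.
\item If $j\ge t$, then $S$ starts after $s+p$, and $x'$ has a run with the same root ending at $j-p$.
\item If $t-p\le j<t$, then $S$ starts after $s$, so it is a run of $\mu^\infty$. There are at most $r^\circ(\mu)$ such runs.
\end{itemize}
Hence
\begin{equation}\label{del}
r_\D(x)\le r_\D(x')+r^\circ(\mu)+1.
\end{equation}

We prove the first assertion by induction on $|c|$. If all runs of $c^\infty$ have their roots in $\F$, it is the hypothesis. Otherwise choose a run whose root $\mu\notin\F$ has the largest length $p$. Then $2p<|c|$ by Fine and Wilf's lemma, and $\D$ contains the roots of all runs of $c^\infty$. Translates of the chosen run overlap in fewer than $p$ positions, so deleting the second period of one leaves the others intact. Apply \eqref{del} to all the translates inside $c^N$ and let $N$ tend to infinity. This gives a string $c'$ of length $|c|-p$ with
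\[
e(c)\ge e(c')+e(\mu)-1.
\]
The string $c'^\infty$ still contains the square of a conjugate of $\mu$, so the primitive root of $c'$ is not in $\F$. By induction $e(c')$ and $e(\mu)$ are at least $1+\delta$, and so is $e(c)$.

For the second assertion choose a run of $x$ whose root $\mu\notin\F$ is longest. Then \eqref{del} gives $D(x)\ge D(x')+e(\mu)-1$.
\end{proof}

As a first application, take any alphabet and $\kappa=4/9$. Let $\F$ be the set of roots with at most two blocks, which is closed. We check that $e_\F(c)\ge1$ for every root $c\notin\F$, counting in units of $1/9$.

After its own run is refunded, a block of length $1,2,3,4,5,\ldots$ costs $4,8,3,7,11,\ldots$ Give each step the mean cost of its two blocks. Steps of types $(3,3)$, $(1,3)$, $(1,1)$ cost $3$, $3.5$, $4$, and all others cost at least $5$. A stretch costs the sum of its steps, less $9$ if it is the frame of a run.

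The only stretches that cost less than $3$ are frames with three steps, of type $(3,3)$ (cost $0$) or $(1,3)$ (cost $1.5$). By \eqref{frame}, they have respectively two and at least one outer block of length at least $4$. Let the neighbouring stretch that contains such an outer block pay $1.5$. If that stretch has an odd number of steps, it costs at least $5$ and pays only once; otherwise it costs at least $10$. Now every stretch costs at least $3$, and we are done if $c$ has three or more stretches.

If $c$ has two stretches, both have an even number of steps. Their total can be less than $9$ only if one is a frame of type $(3,3)$ with four steps and the other has type $(3,3)$ or $(1,3)$. But then $\alpha+\beta\le2$ for the first one, contrary to \eqref{frame}.

Thus Lemma~\ref{delete} applies with $\delta=0$. If $x$ is not unary and $\#$ is a new letter, then $x\#\notin\F$, and $r(x)\le r^\circ(x\#)\le\frac49(|x|+1)-1$. Unary strings are trivial, so we have the following.

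\begin{theorem}
Over any alphabet, a string of length $n\ge1$ has fewer than $4n/9$ cubic runs.
\end{theorem}

\section{The upper bound for binary strings}

In this section the alphabet is binary and $\kappa=\gamma$. We give a closed set $\F$ and show that $e_\F(c)\ge1.01$ for every root $c\notin\F$. The estimate is proved first for the Fibonacci part of a string, then for parts in which only one block length other than $3$ occurs, and finally for the whole string. Numerical values are rounded to four decimals, and all comparisons have larger margins.

We also keep track of the second-order term. A quantity attached to a factor of length $\ell$ is called \emph{logarithmic} if it is at least $a\log\ell-a'$, for absolute constants $a>0$ and $a'$. We use the following remark:
\begin{quote}
(L) A sum of logarithmic terms, all but a bounded number of which exceed a fixed positive constant, is logarithmic in the total length.
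\end{quote}
Indeed, a term of the latter kind is at least a constant multiple of $\log(1+\ell)$, and this function is subadditive.

\subsection{Gaps, chains and the set $\F$}

We describe a binary string by its block lengths, written in angle brackets. For example, $\bl{3^3\,4}$ stands for $0^31^30^31^4$ or its complement. A non-unary root has an even number of blocks.

A block of length $m\ne3$ is a \emph{defect} of \emph{value} $m$. The $g\ge0$ blocks of length $3$ between two consecutive defects form a \emph{gap} of length $g$. A \emph{chain} is a maximal sequence of consecutive defects of the same value separated by odd gaps, together with these gaps. Its \emph{gap word} lists the lengths of the gaps, which we print as $\g1,\g3,\g5,\ldots$ A chain with one defect is \emph{trivial}. A root $c$ is \emph{pure} if $c^\infty$ is a single infinite chain; it is then given by a value and a cyclic gap word.

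A block of length $m$ costs $b(m)=\gamma m-[m\ge3]$. Thus
\[
b(1)=0.4102,\quad b(2)=0.8204,\quad b(3)=0.2307,\quad b(4)=0.6409,\quad b(5)=1.0511.
\]
A gap of length $g$ costs $G=g\,b(3)-[\text{the gap is the frame of a run}]$. By \eqref{frame}, it is such a frame exactly when $g\ge6$, or $g=5$ and its two defects are not both of value $1$, or $g=4$ and both have value at least $4$. In a chain of value $m$, a gap and the following defect together cost $f_m(g)=G+b(m)$:
\[
\begin{array}{c|ccccc}
g&1&3&5&7&\ge9\\\hline
m=1&0.6409&1.1022&1.5636&1.0249&\ge1.4863\\
m=2&1.0511&1.5125&0.9738&1.4351&\ge1.8965\\
m=4&0.8716&1.3329&0.7943&1.2556&\ge1.7169
\end{array}
\]
For $m\ge5$ we have $f_m(g)\ge f_4(g)+\gamma$. Put $\eta_0=8-19\gamma=0.2057$. Since $\gamma=(5+8\varphi)/(13+19\varphi)$, we have the exact identities
\begin{equation}\label{golden}
f_4(3)=1+\varphi\eta_0,\qquad f_4(5)=1-\eta_0 .
\end{equation}

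Let $\psi$ be the morphism $\g3\mapsto\g{35}$, $\g5\mapsto\g{355}$. The words $\psi^n(\g3)$ and $\psi^n(\g5)$, $n\ge0$, and their conjugates are called \emph{Fibonacci} words. Call $A=\bl{4\,3\,4}$ and $B=\bl{1\,3\,1}$ \emph{clusters}. The set $\F$ consists of the following roots and their complements.
\begin{enumerate}
\item[(F1)] The roots with at most two blocks. They include the pure roots with gap word $\g1$.
\item[(F2)] The pure roots of value $1$ with gap word $\g{13}$ or $\g{17}$; those of value $2$ with gap word $\g3$ or $\g5$; and those of value $4$ whose gap word is Fibonacci, or $\g{15}$, or $Z=\g{151555}$, or $Y=\g{15155355355}$.
\item[(F3)] The roots
\[
\begin{gathered}
\bl{A\,3^4A\,3^4},\ \bl{B\,3^6B\,3^6},\ \bl{B\,3^6B\,3^2},\ \bl{A\,3^5B\,3^5},\ \bl{A\,3^5B\,3},\ \bl{A\,3\,B\,3^5},\\
\bl{A\,3^4\,4\,3^4},\ \bl{B\,3^5\,4\,3^5}.
\end{gathered}
\]
\end{enumerate}

A gap is \emph{complete} in a frame if both its defects are in the frame. The following lemma translates \eqref{frame} to gap words.

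\begin{lemma}\label{gaps}
Consider a maximal repetition of exponent at least $j\in\{2,3\}$ whose root is pure, has value $m$ and has $k$ gaps, where $jk>2$. The complete gaps of its frame form a maximal factor with period $k$, of length $\ell\ge jk-2$, in the gap word of a chain. Moreover:
\begin{enumerate}
\item[(G1)] If $\ell=jk-2$, every gap of the chain adjacent to this factor is longer than expected.
\item[(G2)] If $\ell=jk-1$ and the chain continues on the two sides with gaps $g',g''$ where $g$ is expected, then $g'+g''\ge g-1$. The inequality is strict if $m=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the root have $K$ blocks. At most two expected blocks, added on either side, complete the frame to $jK$ blocks, and at most one of them is a defect. So the frame has at least $jk-1$ defects. If it has exactly that many, then on each side it contains the whole expected gap, or all of it but one block. In the first case the actual gap, if it belongs to the chain, is longer. In the second case the actual gap is even and the chain ends. This proves (G1).

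For (G2) we may assume $g',g''<g$. The frame then has $jK-g+g'+g''$ blocks. This number is odd, hence at least $jK-1$. In case of equality, \eqref{frame} requires $2m\ge3$.
\end{proof}

\begin{lemma}\label{closed}
The set $\F$ is closed.
\end{lemma}

\begin{proof}
Let $c\in\F$ have $K'$ blocks, and let $\mu^2$ occur in $c^\infty$, where $\mu\ne c$ is a root with $K\ge4$ blocks. The frame contains $2K-2$ blocks $x_1,\ldots,x_{2K-2}$ with $x_i=x_{i+K}$. Fine and Wilf's lemma gives $|\mu|<|c|$, so $K\le K'-2$. In particular $c$ is not in (F1).

(i) Suppose that $c$ is in (F3), or is pure with a gap word of length one or with gap word $\g{13}$, $\g{17}$ or $\g{15}$. Equal defects (same letter and value) at distance less than $K'$ are then at distance $2$ or $K'-2$.

If one of $x_1,\ldots,x_{K-2}$ is a defect, then $K=K'-2$, and $x_i=x_{i-2}$ for $K'-4$ consecutive indices. So a stretch containing a defect has at least $K'-2$ blocks. Such stretches have at most five blocks, which leaves only $c=\bl{3^3B}$. The frame is then $\bl{3\,1\,3\,3\,3\,1\,3}$ with $\alpha=\beta=1$, contrary to \eqref{frame}.

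Otherwise the $2K-2$ blocks are $\bl{3^{K-2}\,y\,z\,3^{K-2}}$. Exactly one of $y,z$ is a defect, and it is not in a cluster. Hence it has value $2$ or $4$, and the gaps next to it have length at most $5$. So $\mu$ is pure with gap word $\g3$ or $\g5$, and $\mu\in\F$.

In the remaining cases $c$ and $\mu$ are pure of value $4$. Let $\rho$ be the gap word of $\mu$ and $k=|\rho|$. If $k=1$, the frame contains $K-1$ consecutive blocks of length $3$, so $\rho$ is $\g3$ or $\g5$. Let $k\ge2$. By Lemma~\ref{gaps}, a factor $w$ of $\rho^\infty$ of length $2k-2$ occurs in the gap word of $c^\infty$.

(ii) Suppose that the gap word of $c$ is Fibonacci. We show by induction on $k$ that the existence of $w$ forces $\rho$ to be Fibonacci. The word $w$ contains every factor of $\rho^\infty$ of length $k-1$. It follows that $\rho^\infty$ avoids $\g{33}$ and $\g{555}$, so $\rho$ is conjugate to some $\psi(\rho')$. If $k'=|\rho'|=1$ we are done. Otherwise $w$ contains at least $2k'-1$ letters $\g3$. Undoing $\psi$ gives a factor of $\rho'^\infty$ of length $2k'-2$ in a power of a Fibonacci word, and induction applies.

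(iii) Suppose that the gap word of $c$ is $Z$ or $Y$. If $\rho$ has no $\g1$, then $w$ lies in $\g{55355355}$, a factor of $(\g{355})^\infty$, and (ii) applies. If $\rho$ has a $\g1$ and $k=2$, then $\rho=\g{15}$. Assume that $\rho$ has a $\g1$ and $k\ge3$.

If $\g1$ occurs among the first $k-2$ letters of $w$, we argue as in (i), the longest alternating factor containing $\g1$ being $\g{51515}$. We find that the gap word of $c$ is $Z$ and $k=4$. The maximal factor is $\g{5155515}$, with $\g1$ on both sides, contrary to (G2).

Otherwise $w=w'yzw'$, where $w'$ has no $\g1$ and one of $y,z$ is $\g1$. Every $\g1$ has another one at distance two, so $|w'|=1$. The maximal factor is $\g{5155}$ or $\g{5515}$, with $\g1$ on one side, contrary to (G1).
\end{proof}

\subsection{The Fibonacci part}

A \emph{piece} is a word $s$ over $\{\g3,\g5\}$, each end of which is declared \emph{open} or \emph{closed}. A \emph{near-cube} of $s$ is a maximal factor of $s$ that is a factor of $\rho^\infty$, for a specified Fibonacci word $\rho$, and that satisfies one of two conditions:
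\begin{itemize}
\item its length is at least $3|\rho|-1$; or
\item its length is $3|\rho|-2$, and on each side it meets a letter $\g5$ or an open end.
\end{itemize}
For $0<\eta\le\eta_0$ put
\[
N_\eta(s)=(1+\varphi\eta)\,|s|_{\g3}+(1-\eta)\,|s|_{\g5}-(\text{number of near-cubes of }s).
\]
For a cyclic word, count the finite near-cubes of $s^\infty$ up to translation by $|s|$.

In a chain of value $4$, we take as pieces the maximal factors of the gap word over $\{\g3,\g5\}$. An end is closed when the next gap is $\g1$. By Lemma~\ref{gaps}, distinct runs with Fibonacci gap words give distinct near-cubes. So, by \eqref{golden}, the gaps of a piece, less these runs, cost at least $N(s):=N_{\eta_0}(s)$.

\begin{lemma}\label{pieces}
Let $s$ be a nonempty piece.
\begin{enumerate}
\item[(a)] $N(s)\ge0.25$, unless $s=\g5$ with both ends open, in which case $N(s)=-\eta_0$.
\item[(b)] If $s$ has a closed end, then $N(s)\ge0.5885$.
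\item[(c)] If both ends are closed and $s$ contains $\g3$, then $N(s)\ge1.2543$. If moreover $s$ begins and ends with $\g5$, then $N(s)\ge1.5099$, except that $N(\g{55355355})\ge1.4313$.
\item[(d)] $N(s)$ is logarithmic.
\end{enumerate}
Furthermore, a primitive cyclic word $s$ over $\{\g3,\g5\}$ that is not Fibonacci has $N(s)\ge1.5$.
\end{lemma}

\begin{proof}
For $s=\g5^j$ the assertions follow from $N_\eta(s)\ge j(1-\eta)-1$, since a single $\g5$ with a closed end is not a near-cube. Otherwise write
\[
s=\g5^{j_0}\,\g3\,\g5^{j_1}\,\g3\cdots\g3\,\g5^{j_q}.
\]
Call an exponent $j_i$ with $0<i<q$ a \emph{break} if it is not $1$ or $2$. The breaks cut the sequence $j_1,\ldots,j_{q-1}$ into parts, possibly empty. Replacing $1$ by $\g3$ and $2$ by $\g5$ turns these parts into the \emph{derived} pieces. An end of a derived piece is closed if it is next to a break equal to $0$, and open otherwise.

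A near-cube for $\psi(\rho)$ contains at least $3|\rho|-1$ letters $\g3$. It therefore gives a maximal factor of period $|\rho|$ and length at least $3|\rho|-2$ in a derived piece. If equality holds, then on each side the near-cube contains the whole expected block of $\g5$'s, or all of it but one letter. In the first case the actual block is longer or reaches the end of $s$. In the second case the near-cube has length $3|\psi(\rho)|-2$ and does not meet a $\g5$, so $s$ ends there. Hence the factor is a near-cube of the derived piece. This correspondence is injective.

The other near-cubes of $s$ are blocks of $\g3$'s, and blocks of two or more $\g5$'s. Put $\eta'=\eta/\varphi^2$, and count each inner block $\g5^j$ with the $\g3$ after it. After these near-cubes are subtracted, $j=1$ contributes $1+\varphi\eta'$ and $j=2$ contributes $1-\eta'$. Therefore
\begin{equation}\label{rec}
N_\eta(s)\ge\varphi\eta+E(j_0)+E(j_q)+\sum_{\text{breaks }j}H(j)+\sum_{\text{derived }s'}N_{\eta'}(s'),
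\end{equation}
where
\[
E(j)=j(1-\eta)-[j\ge2],\qquad H(0)=1+\varphi\eta,\qquad H(j)=E(j)+\varphi\eta\ge H(0)\quad(j\ge3).
\]

There is one more derived piece than there are breaks. By induction on $|s|$, for all $\eta\le\eta_0$ at once, \eqref{rec} gives $N_\eta(s)\ge\varphi\eta-\eta'>0$ whenever $s$ contains $\g3$. This proves (a). It also shows that the last two sums in \eqref{rec} have a nonnegative total, unless there is no break and the derived piece is $\g5$.

An end with $j_0\ge1$ adds $E(j_0)\ge1-2\eta$. If $j_0=0$ and this end is closed, then either the first block of $\g3$'s is not a near-cube or $j_1=0$ is a break. In both cases $N_\eta(s)\ge1+\varphi\eta-\eta'$. This gives (b), for every $\eta$ with the bound $1-2\eta$. It also gives (c), because $E(j)>E(2)+\eta'$ for $j\ne0,2$.

For a cyclic word, \eqref{rec} holds without its first three terms. If there is no break, pass to the derived cyclic word, which is shorter, primitive and not Fibonacci. A break $j\ge3$ and the following derived piece contribute at least $H(3)-\eta'>1.5$. If there are breaks and all equal $0$, then some derived piece is nonempty and has closed ends, and the total is at least $1+(1-2\eta')>1.5$.

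It remains to prove (d). Put $s_0=s$. As long as $s_i$ contains $\g3$, let $s_{i+1}$ be its longest derived piece, and let $d_i=j_0+j_q+\sum_{\text{breaks}}(j+1)$, computed for $s_i$. With the appropriate values of $\eta$,
\[
N(s_i)\ge d_i/4+N(s_{i+1}),\qquad 1+|s_i|\le3(1+d_i)(1+|s_{i+1}|).
\]
Suppose that $d_i=d_{i+1}=d_{i+2}=0$. Then the first letter of $s_{i+2}$ is a near-cube for $\g3$. It does not come from a near-cube of $s_i$, since the longest prefix of $s_i$ with period $5=|\psi^2(\g3)|$ has at most $12$ letters. So one of the two inequalities \eqref{rec} used has slack $1$. Thus any three consecutive levels contribute at least $1/4$, and $\log(1+|s|)=O(N(s)+1)$.
\end{proof}

\subsection{Chains}

A chain \emph{carries} the runs with a pure root in $\F$ whose frames have their defects in it. For a finite chain $C$ of value $m$, let $\nu(C)$ be the sum of $f_m(g)$ over its gaps, less the number of runs it carries. Including its first defect, the chain costs $b(m)+\nu(C)$. Three chains are special when they carry a run:
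\[
\nu(A)=-0.1284,\qquad \nu(B)=-0.3591,\qquad \nu(V)=-0.2057\quad\text{for }V=\bl{4\,3^5\,4}.
\]
As names of chains, $A$, $B$ and $V$ will always mean that the run is present.

\begin{lemma}\label{chains}
Every pure root $c\notin\F$ has $e_\F(c)\ge1.01$. For finite chains $\nu$ is logarithmic, and a nontrivial chain $C$ of value $m$, other than $A,B,V$, satisfies
\[
\nu(C)\ge-0.028\quad(m\le2),\qquad \nu(C)\ge0.07\quad(m\ge4).
\]
A nontrivial chain of value $1$ has $\nu\ge0.28$ if one of its two neighbouring blocks has length $1$, and $\nu\ge0.64$ if both do.
\end{lemma}

\begin{proof}
We treat finite and cyclic gap words together, according to the value $m$.

(i) $m\ge5$. There is at most one run for each block of $\g1$'s. Such a block contributes at least $0.28$, and every other gap at least $1.2$.

(ii) $m=2$. Runs correspond to blocks of equal gaps $\g1$, $\g3$ or $\g5$. A block of $\g1$'s contributes at least $0.0511$, and at least $1.1$ if it has two or more letters. A block of $\g3$'s contributes at least $0.5125$, and a gap of length at least $7$ contributes at least $1.4351$. A block of $\g5$'s contributes at least $0.9477$, except that a single $\g5$ with a run contributes $-0.0262$. By (G1), the latter has only neighbours of length at least $7$. This gives the bound for finite chains, and for cyclic words having a gap of length at least $7$.

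In any other cyclic word outside $\F$, at least two different letters occur. If there is no $\g5$, then a block of $\g3$'s contributes more than $1.5$, by (G1). If there is a $\g5$, the total exceeds $1.01$ unless the word is $\g1\g5^j$. For $j=1$ the total is $1.0249$. For $j=2$ the $\g5$'s give no run, by (G2), and for $j\ge3$ they contribute more than $1.9$.

(iii) $m=1$. Call the gaps other than $\g1$ \emph{long}. They cut the gap word into \emph{slots} $\g1^y$, $y\ge0$. A slot, less its run, contributes $-0.3591$ plus a \emph{surplus}. The surplus is $0.3591$ for $y=0$, nonnegative for $y=1$, and at least $0.6409$ for $y\ge2$. Let each long gap pay the $0.3591$ of the next slot. It is left with $0.7431$ if it is $\g3$, with $0.6658$ if it is $\g7$, and with at least $1.127$ otherwise. A run with gap word $\g{13}$ or $\g{17}$ contains at least two complete long gaps, which belong to no other such run. Together with them it contributes at least $0.4862$ or $0.3316$ respectively.

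A finite chain with a long gap thus has $\nu\ge0.3316-0.3591>-0.028$. Without long gaps, a nontrivial chain is $B$ or has $\nu\ge0.2818$. Suppose that a neighbouring block has length $1$. By \eqref{frame}, an end slot $\g1$ on that side has no run, so the end slot has surplus at least $0.3591$ in every case. If both neighbours have length $1$, the gap word $\g{11}$ has no run either. The last assertion of the lemma follows.

A cyclic word outside $\F$ has a long gap, and we may assume that all long gaps are $\g3$ or $\g7$. By (G1) and (G2), a run with gap word $\g{17}$ now contains at least three $\g7$'s, and contributes at least $0.997$. After the last long gap of a run comes a slot with $y\ne1$, or a long gap of the other length. This settles the case where there is a run for $\g{17}$.

Otherwise, a run for $\g{13}$ gives a total of at least $0.4862+0.6409$ unless that slot is empty. If it is empty, we have $0.4862+0.3591$, and any further run or long gap suffices. There is one, since the cyclic word $\g{313}$ has no such run. Finally, suppose that there are no runs of these two kinds. Two long gaps give at least $1.33$. A single long gap has a slot with $y\ne1$ and gives at least $1.0249$.

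(iv) $m=4$. Gaps of length at least $7$ cost at least $1.2556$ and are complete in no run that we count. They cut the gap word into \emph{sections} over $\{\g1,\g3,\g5\}$. A \emph{knot} is a maximal factor that begins and ends with $\g1$ and contains neither $\g3$ nor $\g{55}$. A section has the form $s_0T_1s_1\cdots T_qs_q$, with knots $T_i$ and pieces $s_i$. The \emph{inner} pieces $s_1,\ldots,s_{q-1}$ have closed ends and are neither empty nor $\g5$. An inner piece contributes at least $1.2543$. This follows from Lemma~\ref{pieces}(c) if it contains $\g3$. The piece $\g{55}$ has no run, by (G2), and contributes $1.5885$. The piece $\g{555}$ contributes at least $1.3828$, and longer powers of $\g5$ at least $2.17$.

Consider a knot with $z$ letters $\g5$, $y$ factors $\g{11}$, and $k$ runs with gap word $\g{15}$. It has $z+1$ blocks of $\g1$'s, so it contributes at least
\[
-0.1284+0.6658z+0.8716y-k.
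\]
Each of the $k$ runs contains $\g{151}$, and consecutive ones are separated by $\g{11}$, so $z\ge k$ and $y\ge k-1$. The contribution is therefore at least $0.07$, with two exceptions. The knot $\g1$ contributes at least $-0.1284$. The knot $\g{151}$ with a run, which we call \emph{bad}, contributes at least $-0.4626$. By Lemma~\ref{gaps}, a bad knot is adjacent to a nonempty piece, and every nonempty piece adjacent to it has $\g5$ at that end.

An inner piece and the knot before it form a \emph{pair}, which contributes at least $0.79$. A run with gap word $Z$ or $Y$ contains two inner pieces $\g{555}$ or $\g{55355355}$, which belong to no other such run. Their two pairs contribute at least $0.92$ each, hence at least $0.84$ together after the run is subtracted.

It follows that a section contributes at least $0.07$ unless it is empty, $\g1$ or $\g5$. For $q=0$ use Lemma~\ref{pieces}(a), for $q=1$ use Lemma~\ref{pieces}(b), and for $q\ge2$ use $0.79-0.4626>0.07$. Every section contributes at least $-0.2057$, so a gap of length at least $7$ and the section after it give at least $1.04$. This proves the bound for finite chains, and for cyclic words with such a gap.

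Consider the other cyclic words outside $\F$. If there is no $\g1$, use the last assertion of Lemma~\ref{pieces}. If there is a $\g1$ but no inner piece, the contribution is at least $0.6658z+0.8716y-k$, now with $y\ge\max(1,k)$ and $z\ge\max(1,2k)$. This exceeds $1.2$.

If there are two or more pairs, the total exceeds $1.5$, except when there are exactly two and they share a run for $Z$ or $Y$. Then the two pieces are equal, so by primitivity one of the knots is not $\g{151}$. The total is at least $2(1.3828)-0.4626-0.1284-1>1.17$.

If there is one pair, there is no run for $Z$ or $Y$. The total is at least $1.2543-0.1284$ unless the knot is bad. In that case the piece begins and ends with $\g5$. It is neither $\g{555}$ nor $\g{55355355}$, because $c\notin\F$, so the total is at least $1.5099-0.4626>1.04$.

Finally, in each of the four cases we have bounded $\nu$ from below by a sum of terms, all but a bounded number of which exceed a positive constant. (In (ii), group a negative term with the next gap. In (iv), argue first within a section.) Each term grows linearly with the length it accounts for, apart from the pieces, which are logarithmic by Lemma~\ref{pieces}(d). So $\nu$ is logarithmic by (L).
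\end{proof}

\subsection{Several chains}

Now let $c$ be a string whose primitive root is neither pure nor in (F1). A \emph{clump} is a maximal sequence of two or more adjacent defects of $c^\infty$. A chain is \emph{proper} unless it is a single defect in the interior of a clump. Consecutive proper chains are joined by a \emph{link}, which is a nonempty gap or a clump. Let $d$ be the number of links per period, with $d=0$ if all blocks are defects.

A gap link between defects of values $m,m'$ costs $G+(b(m)+b(m'))/2$. A clump costs the sum of its steps, less the runs framed by its stretches; as before, a step costs the mean of its two blocks. The \emph{value} $\lambda$ of a link is its cost plus $(\nu(C)+\nu(C'))/2$, where $C,C'$ are the chains that it joins. For $d\ge1$,
\begin{equation}\label{links}
e_\F(c)=\sum\lambda-M,
\end{equation}
where the sum is over one period and $M$ counts the runs with root in (F3).

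\begin{lemma}\label{mixed}
Every root $c\notin\F$ that is not pure has $e_\F(c)\ge1.01$. For strings $c$ with $d\ge1$, the cost $e_\F(c)$ is logarithmic.
\end{lemma}

\begin{proof}
(i) \emph{Gap links.} Put $h(1)=0.1920$ and $h(m)=-0.0387$ for $m\ne1$; these are half the costs of gaps of lengths $6$ and $4$ that frame a run. The \emph{weight} of a chain of value $m$ is $W=b(m)+\nu+2h(m)$. By Lemma~\ref{chains},
\[
W(V)=0.3578,\qquad W(A)=W(B)=0.4351,\qquad W(\bl4)=0.5636,
\]
and all other chains have $W\ge0.63$. A chain of value $1$ with $\nu\ge0$ has $W\ge0.7942$.

A gap link has $\lambda=(W+W')/2+\xi$, where $\xi=G-h(m)-h(m')$. Its length is even if $m=m'$. Writing $(m,g,m')$ for the link, up to reversal, we find
\[
\begin{array}{ll}
\xi=0&\text{for }(1,6,1),\ (1,5,m'\ne1),\ (m\ge4,\,4,\,m'\ge4),\\
\xi=0.0773&\text{for }(1,2,1),\ (1,1,m'\ne1),\\
\xi\ge0.2307&\text{otherwise.}
\end{array}
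\]
In particular $\lambda\ge0.3578$.

By \eqref{frame}, both gaps next to $V$ have length at least $4$, and at least one of them has $\xi\ge0.2307$. Indeed, otherwise the frame of its run would have $15$ blocks, or $16$ blocks and an outer block of length $1$, or $17$ blocks and $\alpha+\beta=2$.

(ii) \emph{Clumps.} A stretch of type $(1,1)$ costs at least $0.2307$. It costs at least $0.4102$ unless it has three steps, and at least $0.6409$ if it has an even number of steps. Any other stretch of defects costs at least $0.5256$. It costs at least $0.6153$ unless its type is $(1,4)$, and at least $1.0511$ if it has an even number of steps.

Call a clump \emph{simple} if exactly one of its stretches is not of type $(1,1)$, and that stretch has an odd number of steps. A simple clump is a single stretch, or has end values $1$ and $m\ne1$. A clump that is not simple and contains a value other than $1$ costs at least $1.0511$.

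A chain at the end of a clump is not $V$. If it is $A$ or $B$, the frame of its run has four blocks, so both outer blocks are longer than expected. For $B$, this means that the adjacent defect has value at least $4$ and that the other link of $B$ is a gap. For $A$, it means that the other link of $A$ is a gap of length $1$ ending at a value at least $5$, which has $\lambda>1.01$. With Lemma~\ref{chains} we obtain the following bounds.
\begin{itemize}
\item If all values in the clump are $1$, then $\lambda\ge0.2307$. We have $\lambda\ge0.37$ unless the clump is $\bl{1^4}$ and both its chains are trivial, and $\lambda\ge0.51$ if both are nontrivial.
\item If the clump is simple, then $\lambda\ge0.28$. We have $\lambda\ge0.34$ if neither chain is $A$, and $\lambda\ge0.51$ if neither is $A$ or $B$.
\item In all other cases $\lambda\ge0.69$.
\end{itemize}
So every link has $\lambda\ge0.23$.

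(iii) \emph{The sum of the values.} Let $c\notin\F$ be primitive. If $d=0$, there are at least two stretches. Either two of them are not of type $(1,1)$, or just one is not, and it has an even number of steps. Hence $e_\F(c)\ge1.05$. For $d\ge1$ we show that $\sum\lambda\ge1.01$. By (ii) we may assume that no clump ends at a chain $A$. Recall that every chain has an odd number of blocks and that $c$ has an even number.

If $d=1$, parity forces the link to be a clump with an even number of steps. Its end values are equal, so it is not simple, and the chain is nontrivial and not special. The total is at least $0.6409+0.64$ if all values in the clump are $1$, and at least $1.0511-0.028$ otherwise.

If $d\ge3$, either every link has $\lambda\ge0.34$, or there is a clump $\bl{1^4}$ with trivial chains. In the latter case its two neighbours are gap links, each of value at least $(0.7942+0.3578)/2>0.57$.

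Let $d=2$. If both links are clumps, the chains are nontrivial and not special, so each link has $\lambda\ge0.51$. If one link is a clump and the other a gap, the total is at least
\[
\begin{array}{ll}
0.2307+0.7942&\text{if all values in the clump are $1$},\\
0.51+0.5636&\text{if the clump is simple and neither chain is $B$},\\
0.34+0.73&\text{if the clump is simple and one chain is $B$},\\
0.69+0.3578&\text{otherwise.}
\end{array}
\]
In the third line the clump is one stretch of type $(1,m)$, so parity makes the gap even and $\xi\ge0.2307$.

If both links are gaps, the total is $W+W'+\xi+\xi'$. If exactly one chain is $V$, it is at least $0.3578+0.4351+0.2307>1.02$. If both are $V$, the gaps are even, and by \eqref{frame} one has length at least $6$ and $\xi\ge0.46$, which suffices. In the other cases a total below $1.01$ requires one of two situations:
\begin{itemize}
\item both chains are clusters and $\xi+\xi'\le0.0773$; or
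\item the chains are a cluster and $\bl4$, and $\xi=\xi'=0$.
\end{itemize}
By the table in (i), these are exactly the roots in (F3).

(iv) \emph{Runs with root in} (F3). The frame of such a run lacks at most two adjacent blocks of three periods. Of the six gap links in three periods, it therefore contains at least five completely, unless one of the missing blocks is an isolated $\bl4$; then it contains four.

If the root has no isolated $\bl4$, assign to the run four consecutive clusters lying between these links. Their weight is at least $1.74$. If the root has an isolated $\bl4$, assign to the run three consecutive chains $\bl4,X,\bl4$ lying between these links, where $X$ is the cluster of the root. Their weight is at least $1.56$.

No chain is assigned twice. Indeed, among the first six roots of (F3), a cluster and the lengths of its two gaps determine the root and its alignment. The same holds for an isolated $\bl4$ among the last two. A chain $X$ between two chains $\bl4$ is not one of four consecutive clusters. Since both links of an assigned chain are gaps, its whole weight occurs in $\sum\lambda$, and all other contributions to that sum are nonnegative. Hence
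\begin{equation}\label{M}
\sum\lambda\ge1.56\,M .
\end{equation}
For $M\ge2$ this gives $e_\F(c)\ge1.12$, and the case $M=0$ is (iii).

Let $M=1$, with root $\mu$. Fine and Wilf's lemma gives $|c|>2|\mu|$. So $d\ge4$, and $d\ge5$ if the frame contains five complete links. The two links bordering the assigned chains contribute half the weights of two unassigned neighbours, at least $0.3578$ in all. If the root has no isolated $\bl4$, we get $e_\F(c)\ge0.74+0.3578$. If it has one and $d\ge5$, a further link gives $e_\F(c)\ge0.56+0.3578+0.23$. If $d=4$, the frame contains exactly four complete links and three copies of $X$. The fourth chain then begins and ends with $X$. It is not $X$ itself, since $c\ne\mu^2$, so its weight is at least $0.63$ and $e_\F(c)\ge1.19$.

Finally, \eqref{links} and \eqref{M} give $e_\F(c)\ge\frac13\sum\lambda$, whether or not $c$ is primitive. The cost of a link grows linearly with its length, $\nu$ is logarithmic, and $\lambda\ge0.23$. So $e_\F(c)$ is logarithmic by (L).
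\end{proof}

\subsection{Conclusion of the proof}

By Lemmas \ref{closed}, \ref{chains} and \ref{mixed}, Lemma~\ref{delete} applies with $\delta=0.01$. Starting from a binary string $x$, we reach after $t$ deletions a string $x'$ all of whose runs have their roots in $\F$, with
\[
|x'|\ge(2/3)^t|x|,\qquad D(x)\ge D(x')+0.01\,t.
\]
Append to $x'$ the new blocks $\bl{5\,6\,3\,7}$ or $\bl{5\,6\,3\,7\,8}$, so that the resulting string $c$ has an even number of blocks. Then $c^\infty$ has a link, and no run with root in $\F$ covers the appended part. Hence $r(x')\le r^\circ_\F(c)$, and $D(x')\ge e_\F(c)-29\gamma$. By Lemma~\ref{mixed}, $D(x')$ is logarithmic in $|x'|$, so $D(x)$ is logarithmic in $|x|$. This completes the proof of

\begin{theorem}\label{upper}
A binary string of length $n$ has at most $\gamma n-\Omega(\log n)$ cubic runs.
\end{theorem}

\section{Extremal strings and a third letter}

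Both lower bounds come from one construction. Let $F=\g{35355}\cdots$ be the infinite fixed point of $\psi$. It is a Fibonacci sequence: in its prefixes, $\g3$ has frequency $\varphi^{-2}$ and $\g{55}$ has frequency $\varphi^{-3}$, with bounded errors in the counts \cite{L}.

Put $X_i=\psi^i(\g3)$ and $Y_i=\psi^i(\g5)$. Let $P_0$ and $Q_0$ be empty, and let $P_{i+1}=\psi(P_i)\g{35}$ and $Q_{i+1}=\g5\psi(Q_i)$. Induction on $i$ gives three facts.
\begin{itemize}
\item $X_iY_i=P_i\,\g{35}\,Q_i$ and $Y_iX_i=P_i\,\g{53}\,Q_i$.
\item A long product of the words $X_i,Y_i$ begins with $P_i\g3$ or $P_i\g5$, according as its first factor is $X_i$ or $Y_i$.
\item It ends with $\g3Q_i$ or $\g5Q_i$, according as its last factor is $X_i$ or $Y_i$.
\end{itemize}
So, in the factorization $F=\psi^i(F)$, the period of a maximal group of equal factors extends by exactly $|X_i|+|Y_i|-2$ letters in all, except near the beginning of $F$. Consequently each group $Y_iY_i$ with $i\ge0$, and each factor $X_i$ with $i\ge1$, gives its own maximal factor of some period $k$ and length at least $3k-1$. A prefix of $F$ of length $\ell$ contains $\ell\varphi^{-2i}+O(1)$ factors of level $i$, and $O(\log\ell)$ levels occur. It therefore contains
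\[
\ell\Bigl(\varphi^{-3}+\sum_{i\ge1}\varphi^{-2i}(\varphi^{-2}+\varphi^{-3})\Bigr)-O(\log\ell)=\ell/\varphi-O(\log\ell)
\]
such maximal factors.

Let $z$ be one of the strings
\[
z_2=0^31^3,\qquad z_3=(0^31^3)^2\,0^3\,(1^32^3)^2\,1^3\,(2^30^3)^2\,2^3,
\]
and apply to $F$ the morphism $\g5\mapsto z$, $\g3\mapsto0z$. Both images end with $z$ and begin with $000$. The image of each maximal factor above thus extends by $|z|+3$ letters, while the image of one missing letter has length at most $|z|+1$. So it becomes a cubic run. The factor $0000$ marks the images of $\g3$, so these runs are distinct and have periods at least $|z|$.

In addition, each letter of $F$ gives $r_z$ runs of smaller period. For $z_2$ these are its two blocks. For $z_3$ they are its fifteen blocks and the three cubes $(0^31^3)^3$, $(1^32^3)^3$ and $(2^30^3)^3$, the last of which ends in the next image. The prefix of length $n$ of the image of $F$ thus has at least
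\[
\frac{r_z+\varphi^{-1}}{|z|+\varphi^{-2}}\,n-O(\log n)
\]
cubic runs. For $z_2$ the coefficient is $(2+\varphi^{-1})/(6+\varphi^{-2})=\gamma$. For $z_3$ it is
\[
\frac{18+\varphi^{-1}}{45+\varphi^{-2}}=0.410251\ldots>\gamma.
\]
Together with Theorem~\ref{upper}, this gives our main result.

\begin{theorem}
The maximal number of cubic runs in a binary string of length $n$ is
\[
\frac{25+9\sqrt5}{110}\,n-\Theta(\log n).
\]
Over three letters the maximum exceeds $0.41025\,n$ for all large $n$, and so it is larger than the binary maximum by a linear amount.
\end{theorem}

\end{document}
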